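\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ker{\operatorname{Ker}}

\title{A short proof of the determinant bound\\
for Weyl operators in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article deals with Weyl operators on a Wiener space whose symbols have
their derivatives controlled by a trace class quadratic form. Amour, Lascar and
Nourrigat showed that these operators are bounded, and estimated their norm by
a Fredholm determinant. We give a short proof of their theorem, with a smaller
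constant, from the finite dimensional anti-Wick inequality and Taylor's formula
of order two for the heat semigroup. The last section shows that the same
computation also gives their Beals characterization.
\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{Introduction.}\label{s1}

By the theorem of Calder\'on and Vaillancourt \cite{CV}, a function on
$\R^{2d}$ which is bounded together with its derivatives is the symbol of a
bounded operator in $L^2(\R^d)$. For the Weyl quantization, see Folland
\cite{Fol}, H\"ormander \cite{Hor} or Zworski \cite{Zwo}. The usual proofs give
constants which blow up with $d$.

Amour, Jager and Nourrigat \cite{AJN-PAMS}, \cite{AJN-JFA} found a bound in the
form of a product, with one factor for each degree of freedom, and used it to
quantize functions of infinitely many variables. Amour, Lascar and Nourrigat
\cite{ALN} deduced from it a theorem independent of the coordinates, where the
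product is a Fredholm determinant. Our purpose is to prove this last theorem
directly.

Let us fix the setting. Throughout, $H$ is a real separable Hilbert space, with
scalar product $a\cdot b$, and $A$ is a selfadjoint nonnegative trace class
operator in the phase space $H^2$. It may have a kernel. We write
$$ q_A(X,Y)=(AX)\cdot Y,\qquad Q_A(X)=q_A(X,X),\qquad \cF(x,\xi)=(-\xi,x). $$

\begin{defi}\label{d-class} (\cite{Jag}, \cite{ALN}).
A function $F\in C^\infty(H^2)$ belongs to $S(H^2,Q_A)$ if, for some constant
$C$, for all $m\geq 0$ and all $X,U_1,\dots,U_m$ in $H^2$,
\begin{equation}\label{class}
|d^mF(X)(U_1,\dots,U_m)|\leq C\prod_{j=1}^m Q_A(U_j)^{1/2}.
\end{equation}
The least such $C$ is $\|F\|_{Q_A}$. Asking only that $F$ be of class $C^p$ and
that (\ref{class}) hold for $m\leq p$ defines $S_p(H^2,Q_A)$ and
$\|F\|_{p,Q_A}$.
\end{defi}

Let $(i,H,B)$ be a Wiener space and $\mu_{B,h/2}$ its Gaussian measure of
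variance $h/2$ (see Kuo \cite{Kuo}). A symbol $F\in S(H^2,Q_A)$ defines a
sesquilinear form $Q_h^{weyl}(F)$ on the space $\cP$ of polynomial functions,
which is dense in $L^2(B,\mu_{B,h/2})$. This is recalled in Section \ref{s2.2}.

The determinant in \cite{ALN} is taken in the completion $B_A$ of $H^2/\Ker A$
for the scalar product $q_A$. The map $X\mapsto A^{1/2}X$ extends to an
isometry from $B_A$ onto $(\Ker A)^\perp$, which carries $\cF A$ to
$$ K_A=A^{1/2}\cF A^{1/2}. $$
The operator $K_A$ is skew symmetric and trace class in $H^2$, and it vanishes
on $\Ker A$. Let $\pm i\lambda_j$, with $\lambda_j>0$, be its nonzero
eigenvalues, repeated according to multiplicity. If $|\cF A|_{q_A}$ is the
modulus of $\cF A$ in $B_A$, we may therefore set, for $z\geq 0$,
\begin{equation}\label{det}
\Pi_A(z)={\det}_{B_A}\big(I+z|\cF A|_{q_A}\big)^{1/2}
=\det\big(I+z|K_A|\big)^{1/2}=\prod_j(1+z\lambda_j).
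\end{equation}

The main result is the following.

\begin{theo}\label{t-main}
Let $h>0$ and $F\in S(H^2,Q_A)$. There is a unique bounded operator
$Op_h^{weyl}(F)$ in $L^2(B,\mu_{B,h/2})$ such that
$Q_h^{weyl}(F)(f,g)=\langle Op_h^{weyl}(F)f,g\rangle$ for all $f,g\in\cP$.
It satisfies
\begin{equation}\label{main}
\|Op_h^{weyl}(F)\|\leq \|F\|_{Q_A}\ \Pi_A(3h/2).
\end{equation}
\end{theo}

Theorem 1.5 of \cite{ALN} is this statement with
$81\pi h\max(1,\|\cF A\|_{B_A,q_A})$ in place of $3h/2$. It follows from
(\ref{main}), since $\Pi_A$ is nondecreasing. Our proof goes through the finite
dimensional version, with the same number of derivatives as in Theorem 3.2 of
\cite{ALN}.

\begin{theo}\label{t-fin}
If $\dim H=d<\infty$, $h>0$ and $F\in S_{4d}(H^2,Q_A)$, then the usual Weyl
operator of $F$ satisfies
$\|Op_h^{weyl}(F)\|\leq \|F\|_{4d,Q_A}\ \Pi_A(3h/2)$.
\end{theo}

The proof in \cite{ALN} rests on the main theorem of \cite{AJN-JFA}. It then
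builds the operator as a norm limit of hybrid operators, of Weyl type in
finitely many variables and of anti-Wick type in the others. A quicker route to
boundedness appeared later: the heat operator is invertible on $S(H^2,Q_A)$, so
that one can pass through the anti-Wick calculus on $B$. See Amour, Jager and
Nourrigat \cite{AJN-NMR}, where this is done for the Wick quantization, and
Jager \cite{Jag-Pos}. For the Weyl operator, summing the series of
$e^{-h\Delta/4}F$ gives the factor $e^{h\Tr A/4}$. This does not imply the
determinant bound: for $d=1$ and $A=\lambda I$ it equals $e^{h\lambda/2}$,
whereas the bound of \cite{ALN} grows polynomially in $\lambda$.

We also use the heat semigroup, but only in finite dimension, and we stop it in
the $j$-th pair of variables at the shorter time $s_j=h/(1+h\lambda_j/2)$.
Smoothing a bounded symbol during a time $t\leq h$ in one pair of variables,
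instead of the anti-Wick time $h$, costs a factor $h/t$ in the operator norm
(Proposition \ref{p-heat}). Taylor's formula of order two recovers the symbol
from its smoothed versions, and its remainder carries the weight $t\,dt$, which
cancels this singularity. This proves Theorem \ref{t-fin}. Theorem \ref{t-main}
follows by restricting $F$ to finite dimensional subspaces. No version of the
Calder\'on--Vaillancourt theorem is assumed, and no hybrid operator, heat
operator or anti-Wick calculus on $B$ is needed. Apart from basic facts on
Gaussian measures and trace class operators, we quote only the normal form of a
positive definite quadratic form on $\R^{2d}$ and the symplectic covariance of
the Weyl calculus on $\R^d$. Both are also used in \cite{ALN}.

The ingredients have the following origins. With equal times in all variables,
Proposition \ref{p-heat} is an estimate of Berger and Coburn \cite{BC}, with
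the constant given by Dewage and Mitkovski \cite{DM}. It can be deduced from
the trace norm of a quantized Gaussian, which Derezi\'nski and Karczmarczyk
\cite{DK} combined with the method of Cordes \cite{Cor} and Kato \cite{Kat} to
prove a Calder\'on--Vaillancourt theorem, with an explicit constant depending
on $d$. We prove it instead by a superposition of modulated symbols, an idea
familiar from Sj\"ostrand \cite{Sjo}. Decomposing the identity by heat
operators, one pair of variables at a time, comes from \cite{AJN-PAMS} and
\cite{AJN-JFA}, where the time is that of the anti-Wick calculus. What we add is
the Taylor decomposition at the times $s_j$, which reduces all the terms to one
elementary estimate.

Exchanging the roles of two norms in the proof gives the converse statement,
Theorem 1.7 of \cite{ALN}, with the same constant as in (\ref{main}). For
$V=(a,b)\in H^2$, let $\Phi_h(V)$ be the Weyl operator of the linear form
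$a\cdot\xi-b\cdot x$. It is symmetric on $\cP$ and preserves $\cP$, so iterated
commutators with a bounded operator make sense as forms on $\cP$.

\begin{theo}\label{t-beals}
Let $h>0$ and let $T$ be a bounded operator in $L^2(B,\mu_{B,h/2})$. Assume
that, for some $M$, for all $m\geq 0$ and all $V_1,\dots,V_m$ in $H^2$,
\begin{equation}\label{comm}
\|\ad\Phi_h(V_1)\cdots\ad\Phi_h(V_m)\,T\|\leq Mh^m\prod_{j=1}^mQ_A(V_j)^{1/2}.
\end{equation}
Then $T=Op_h^{weyl}(F)$ for some $F\in S(H^2,Q_A)$ with
$\|F\|_{Q_A}\leq M\,\Pi_A(3h/2)$.
\end{theo}

Theorems \ref{t-main} and \ref{t-fin} are proved in Section \ref{s3}. They do
not depend on Section \ref{s4}, which contains the proof of Theorem
\ref{t-beals}.

\section{The Weyl calculus.}\label{s2}

\subsection{Wigner function and operator norm.}\label{s2.1}

The Wigner function of $u,v\in\cS(\R^d)$ is the element of $\cS(\R^{2d})$ given
by
\begin{equation}\label{wigner}
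W_h(u,v)(z,\zeta)=(\pi h)^{-d}\int_{\R^d}e^{-2iy\cdot\zeta/h}\,
u(z+y)\overline{v(z-y)}\,dy.
\end{equation}
The Weyl operator of a bounded Borel function $G$ on $\R^{2d}$ is defined by
$\langle Op_h^{weyl}(G)u,v\rangle=\int G\,W_h(u,v)\,dZ$. Its norm in
$L^2(\R^d)$, finite or not, is
$$ N(G)=\sup\Big\{\Big|\int G\,W_h(u,v)\,dZ\Big|\ :\ u,v\in\cS(\R^d),\
\|u\|=\|v\|=1\Big\}. $$
If $m$ is a finite signed measure and $G_\omega(Z)$ is bounded and measurable
in $(\omega,Z)$, Fubini's theorem gives
\begin{equation}\label{triangle}
N\Big(\int G_\omega\,dm(\omega)\Big)\leq\int N(G_\omega)\,d|m|(\omega).
\end{equation}
We need three classical properties of $N$ (see \cite{Fol}). The third one is
the anti-Wick inequality. Set $e_Y(Z)=e^{iY\cdot Z}$ and
$\gamma_h(Z)=(\pi h)^{-d}e^{-|Z|^2/h}$.

\begin{prop}\label{p-basic} Let $G$ be a bounded Borel function on $\R^{2d}$.

i) $N(G\circ\chi)=N(G)$ for every linear symplectic map $\chi$.

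ii) $N(e_YG)=N(G)$ for every $Y\in\R^{2d}$.

iii) $N(\gamma_h*G)\leq\|G\|_\infty$.
\end{prop}

{\it Proof.}\newline
i) The Weyl operators of $G$ and $G\circ\chi$ are unitarily equivalent
(\cite{Hor}, Theorem 18.5.9).

ii) Let $Y=(a,b)$. Translating $y$ by $hb/2$ in (\ref{wigner}) shows that
$e_YW_h(u,v)=W_h(u_1,v_1)$, where
$$ u_1(x)=e^{ia\cdot x/2}u(x+hb/2),\qquad v_1(x)=e^{-ia\cdot x/2}v(x-hb/2). $$
The maps $u\mapsto u_1$ and $v\mapsto v_1$ are bijections of $\cS(\R^d)$
preserving the $L^2$ norm.

iii) For $X=(x,\xi)$, let
$\psi_X(y)=(\pi h)^{-d/4}e^{-|y-x|^2/(2h)+iy\cdot\xi/h}$. Integrating first in
$\zeta$, and then taking $z\pm y$ as variables, we find
\begin{align*}
(\gamma_h*W_h(u,v))(X)&=(\pi h)^{-3d/2}\iint
e^{-(|z-x|^2+|y|^2+2iy\cdot\xi)/h}\,u(z+y)\overline{v(z-y)}\,dz\,dy\\
&=(2\pi h)^{-d}\langle u,\psi_X\rangle\overline{\langle v,\psi_X\rangle}.
\end{align*}
By Plancherel's theorem in $\xi$,
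$\int|\langle u,\psi_X\rangle|^2dX=(2\pi h)^d\|u\|^2$. Hence
$\|\gamma_h*W_h(u,v)\|_{L^1}\leq\|u\|\,\|v\|$ by the Cauchy--Schwarz
inequality. Since $\gamma_h$ is even, iii) follows.

\hfill$\Box$

\subsection{Stochastic extensions and the Weyl form.}\label{s2.2}

We recall the definitions of \cite{ALN}. The linear forms $a\in B'$ extend by
density to a centered Gaussian family $(\ell_a)_{a\in H}$ on $(B,\mu_{B,h/2})$,
with covariance $(h/2)\,a\cdot b$. If $E\subset H$ has an orthonormal basis
$a_1,\dots,a_d$, the map $\widetilde\pi_E=\sum\ell_{a_j}a_j$ from $B$ to $E$ has
the law
$$ d\mu_{E,h/2}(x)=(\pi h)^{-d/2}e^{-|x|^2/h}dx. $$
The same notations apply to $H^2$ and $B^2$. By an exhaustion we mean an
increasing sequence of finite dimensional subspaces whose union is dense. A
function $G$ on $H^2$ has the stochastic extension $\widetilde G$ if
$G\circ\widetilde\pi_{V_n}\to\widetilde G$ in $L^2(B^2,\mu_{B^2,h/2})$ for
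every exhaustion $(V_n)$ of $H^2$.

Let $\cP_E$ be the space of functions $p\circ\widetilde\pi_E$, with $p$ a
complex polynomial on $E$, and let $\cP$ be the union of the $\cP_E$. For any
exhaustion $(E_n)$ of $H$, the union of the $\cP_{E_n}$ is dense in
$L^2(B,\mu_{B,h/2})$ (see \cite{Jan}, Chapter 2). For $f,g\in\cP$ and
$(z,\zeta)\in H^2$, set
\begin{equation}\label{gauss}
H_h^{gauss}(f,g)(z,\zeta)=e^{|\zeta|^2/h}\int_Be^{-2i\ell_\zeta(y)/h}
f(z+y)\overline{g(z-y)}\,d\mu_{B,h/2}(y).
\end{equation}
If $f,g\in\cP_E$, this is a polynomial in the orthogonal projection of
$(z,\zeta)$ on $E^2$. Indeed, the component of $\zeta$ orthogonal to $E$
cancels by independence, and the remaining integral is the Fourier transform of
a polynomial times the Gaussian density of $E$.

\begin{defi}\label{d-form} For $F\in S(H^2,Q_A)$ and $f,g\in\cP$,
$$ Q_h^{weyl}(F)(f,g)=\int_{B^2}\widetilde F\ \widetilde H_h^{gauss}(f,g)\,
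d\mu_{B^2,h/2}. $$
\end{defi}

The existence of the two extensions is due to Jager \cite{Jag}. We include the
argument in the next proof.

\begin{prop}\label{p-restr}
The extensions in Definition \ref{d-form} exist. If $(E_n)$ is an exhaustion of
$H$ and $f,g\in\cP_{E_1}$, then
\begin{equation}\label{limit}
Q_h^{weyl}(F)(f,g)=\lim_{n\to\infty}\int_{E_n^2}F\,H_h^{gauss}(f,g)\,
d\mu_{E_n^2,h/2}
\end{equation}
and, identifying each $E_n$ with some $\R^d$ by an orthonormal basis,
\begin{equation}\label{liminf}
|Q_h^{weyl}(F)(f,g)|\leq\|f\|\,\|g\|\ \liminf_{n\to\infty}N(F|_{E_n^2}).
\end{equation}
\end{prop}

{\it Proof.}\newline
For a finite dimensional $V\subset H^2$, let $\pi_V$ be the orthogonal
projection on $V$ and $\varepsilon(V)=\Tr(A(I-\pi_V))$. This number tends to
$0$ along every exhaustion. By (\ref{class}) with $m=1$, we have
$|F(X+Y)-F(X)|\leq\|F\|_{Q_A}Q_A(Y)^{1/2}$. Hence, for $X\in H^2$ and for any
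finite dimensional $S$ orthogonal to $V$,
\begin{equation}\label{lip}
\int_S|F(X+Y)-F(X)|^2d\mu_{S,h/2}(Y)\leq\frac h2\|F\|_{Q_A}^2\Tr(A\pi_S)
\leq\frac h2\|F\|_{Q_A}^2\,\varepsilon(V).
\end{equation}
After integration in $X\in V$, the right hand side also bounds
$\|F\circ\widetilde\pi_{V\oplus S}-F\circ\widetilde\pi_V\|_{L^2}^2$. So
$F\circ\widetilde\pi_{V_n}$ converges in $L^2$ for every exhaustion. Two
exhaustions $(V_n)$ and $(V_n')$ give the same limit, by comparison with
$(V_n+V_n')$. As for polynomials,
$U\cdot\widetilde\pi_{V_n}=\ell_{\pi_{V_n}U}$ tends to $\ell_U$ in every $L^p$,
$p<\infty$, and H\"older's inequality takes care of products. The choice
$V_n=E_n^2$ now gives (\ref{limit}).

Write $f=p\circ\widetilde\pi_{E_n}$ and
$u(x)=(\pi h)^{-d/4}e^{-|x|^2/(2h)}p(x)$, with $d=\dim E_n$, and define $v$
from $g$ in the same way. Then $\|u\|=\|f\|$ and $\|v\|=\|g\|$. Comparing
(\ref{wigner}) and (\ref{gauss}), we see that
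$W_h(u,v)=\gamma_h\,H_h^{gauss}(f,g)$ on $E_n^2$. Thus the integral in
(\ref{limit}) equals $\int_{E_n^2}F\,W_h(u,v)\,dZ$, and (\ref{liminf}) follows.

\hfill$\Box$

\section{Norm estimates.}\label{s3}

\subsection{Finite dimension.}\label{s3.1}

Write $X_j=(x_j,\xi_j)$ and $L_j=\frac14(\partial_{x_j}^2+\partial_{\xi_j}^2)$.
The heat operator $e^{\tau L_j}$ is the convolution in $X_j$ with
$(\pi\tau)^{-1}e^{-|X_j|^2/\tau}$. For $t=(t_1,\dots,t_d)$, we set
$e^{t\cdot L}=e^{t_1L_1}\cdots e^{t_dL_d}$.

\begin{prop}\label{p-heat}
For $t\in(0,h]^d$ and any bounded Borel function $G$ on $\R^{2d}$,
$$ N(e^{t\cdot L}G)\leq\|G\|_\infty\prod_{j=1}^d\frac h{t_j}. $$
\end{prop}

{\it Proof.}\newline
Let $c=\prod_j(h/t_j)$. The convolution kernel of $e^{t\cdot L}$ is
$$ c\,\gamma_h(X)\exp\Big(-\sum_j(t_j^{-1}-h^{-1})|X_j|^2\Big). $$
Since $t_j\leq h$, the last factor is the characteristic function
$\int e_Y(X)\,d\nu(Y)$ of a Gaussian probability measure $\nu$, possibly
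degenerate. Therefore
$$ e^{t\cdot L}G=c\int e_Y\,\big(\gamma_h*(e_{-Y}G)\big)\,d\nu(Y). $$
By Proposition \ref{p-basic} ii) and iii), the norm $N$ of the integrand is at
most $\|G\|_\infty$. We conclude with (\ref{triangle}).

\hfill$\Box$

{\it Proof of Theorem \ref{t-fin}.}\newline
{\it Step 1.} Assume that $Q_A(X)=\sum_j\lambda_j|X_j|^2$. For
$k\in\{0,1,2\}^d$ and $L^k=L_1^{k_1}\cdots L_d^{k_d}$, inequality (\ref{class})
gives
\begin{equation}\label{lapl}
\|L^kF\|_\infty\leq\|F\|_{4d,Q_A}\prod_j(\lambda_j/2)^{k_j}.
\end{equation}
Set $s_j=h/(1+h\lambda_j/2)$, so that $s_j\leq h$ and $s_j\lambda_j\leq 2$. If
$G$ has bounded continuous derivatives up to order $4$, the function
$\tau\mapsto e^{\tau L_j}G(X)$ is of class $C^2$ on $[0,s_j]$. Taylor's formula
at the point $s_j$ gives its value at $0$:
\begin{equation}\label{taylor}
G=e^{s_jL_j}G-s_je^{s_jL_j}L_jG+\int_0^{s_j}e^{\tau L_j}L_j^2G\ \tau\,d\tau.
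\end{equation}
Denote the three measures on $(0,s_j]$ which appear here by
$$ m_{j,0}=\delta_{s_j},\qquad m_{j,1}=-s_j\delta_{s_j},\qquad
dm_{j,2}(\tau)=\tau\,d\tau. $$
We apply (\ref{taylor}) to $F$ with $j=1$, then to each $L_1^{k_1}F$ with
$j=2$, and so on. The result is
$$ F=\sum_{k\in\{0,1,2\}^d}\int e^{t\cdot L}L^kF\
dm_{1,k_1}(t_1)\cdots dm_{d,k_d}(t_d). $$
By (\ref{triangle}), Proposition \ref{p-heat} and (\ref{lapl}),
\begin{align*}
N(F)&\leq\|F\|_{4d,Q_A}\prod_{j=1}^d\ \sum_{r=0}^2
\Big(\frac{\lambda_j}2\Big)^r\int\frac h\tau\,d|m_{j,r}|(\tau)\\
&=\|F\|_{4d,Q_A}\prod_{j=1}^d
\Big(\frac h{s_j}+\frac{h\lambda_j}2+\frac{hs_j\lambda_j^2}4\Big)
\ \leq\ \|F\|_{4d,Q_A}\prod_{j=1}^d\Big(1+\frac32h\lambda_j\Big).
\end{align*}

{\it Step 2.} Let $A$ be positive definite. By Williamson's theorem (see
\cite{Hor}, Theorem 21.5.3), there is a linear symplectic map $\chi$ such that
$\Lambda=\chi^*A\chi$ satisfies $Q_\Lambda(X)=\sum_j\lambda_j|X_j|^2$, for some
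$\lambda_j>0$. The operator $K_A$ is similar to $\cF A$, hence to
$\chi^{-1}\cF A\chi=\cF\Lambda$, whose eigenvalues are the $\pm i\lambda_j$. So
these $\lambda_j$ are those of (\ref{det}). Since $N(F\circ\chi)=N(F)$ and
$\|F\circ\chi\|_{4d,Q_\Lambda}=\|F\|_{4d,Q_A}$, Step 1 applied to $F\circ\chi$
gives the theorem.

If $A$ has a kernel, we use this result for $A+\delta I$, noting that
$\|F\|_{4d,Q_{A+\delta I}}\leq\|F\|_{4d,Q_A}$, and let $\delta$ decrease to
$0$. The matrix $|K_A|$, and hence $\Pi_A(3h/2)$, depends continuously on $A$.

\hfill$\Box$

\subsection{Infinite dimension.}\label{s3.2}

Let $(E_n)$ be an exhaustion of $H$, let $P_n$ be the orthogonal projection on
$E_n^2$ and let $A_n=P_nAP_n$. The forms $Q_{A_n}$ and $Q_A$ agree on $E_n^2$,
and $\Pi_{A_n}$ is the same whether $A_n$ acts in $E_n^2$ or in $H^2$.

\begin{prop}\label{p-det} For every $z\geq0$, $\Pi_{A_n}(z)$ tends to
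$\Pi_A(z)$.
\end{prop}

{\it Proof.}\newline
In the polar decomposition $A^{1/2}P_n=J_nA_n^{1/2}$, the partial isometry
$J_n$ is isometric on the range of $A_n^{1/2}$. Hence $K_{A_n}$ has the same
nonzero singular values as
$$ K_n=J_nK_{A_n}J_n^*=A^{1/2}P_n\cF P_nA^{1/2}. $$
As $P_n$ commutes with $\cF$, we have $K_A-K_n=R_n^*\cF R_n$ with
$R_n=(I-P_n)A^{1/2}$. The trace norm of $K_A-K_n$ is thus at most
$\Tr(R_n^*R_n)=\varepsilon(E_n^2)$, which tends to $0$. Consequently the
singular values of $K_n$, in decreasing order, converge term by term to those
of $K_A$, and their sum converges to $\Tr|K_A|$. For nonnegative sequences,
this implies convergence in $\ell^1$ (Scheff\'e's lemma). Since
$s\mapsto\log(1+zs)$ is Lipschitz on $[0,\infty)$, the determinants converge.

\hfill$\Box$

{\it Proof of Theorem \ref{t-main}.}\newline
Given $f,g\in\cP$, choose the exhaustion so that $f,g\in\cP_{E_1}$. The
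restriction of $F$ to $E_n^2$ belongs to $S(E_n^2,Q_{A_n})$, with a norm at
most $\|F\|_{Q_A}$. By Theorem \ref{t-fin},
$N(F|_{E_n^2})\leq\|F\|_{Q_A}\Pi_{A_n}(3h/2)$. Then (\ref{liminf}) and
Proposition \ref{p-det} give
$$ |Q_h^{weyl}(F)(f,g)|\leq\|F\|_{Q_A}\,\Pi_A(3h/2)\,\|f\|\,\|g\|. $$
Since $\cP$ is dense, the form is represented by a unique bounded operator,
which satisfies (\ref{main}).

\hfill$\Box$

\section{Beals characterization.}\label{s4}

We use here the classical theorem of Beals \cite{Bea} (see \cite{Zwo},
Section 8.1), without any estimate: if an operator is bounded in $L^2(\R^d)$
together with all its iterated commutators with the $x_j$ and the
$\partial_{x_j}$, then its Weyl symbol is smooth and bounded together with all
its derivatives.

{\it Proof of Theorem \ref{t-beals}.}\newline
{\it Step 1.} Assume that $H=\R^d$. The unitary map $f\mapsto u$ in the proof
of Proposition \ref{p-restr} sends $\cP$ onto the span of the Hermite
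functions, which is dense in $\cS(\R^d)$. So (\ref{comm}) holds on
$\cS(\R^d)$, and by Beals' theorem $T=Op_h^{weyl}(F)$, where $F$ and its
derivatives are bounded. The commutator in (\ref{comm}) has the symbol
$(h/i)^md^mF(\cdot)(V_1,\dots,V_m)$. Hence
$$ N\big(d^mF(\cdot)(V_1,\dots,V_m)\big)\leq M\prod_jQ_A(V_j)^{1/2}, $$
which is (\ref{class}) with $N$ in place of the supremum norm.

Section \ref{s3.1} uses the norms $N$ and $\|\cdot\|_\infty$ only through
(\ref{triangle}) and Proposition \ref{p-basic}. Inequality (\ref{triangle}) and
properties i) and ii) hold for both norms. Property iii) remains true when they
are exchanged, because $W_h(\psi_X,\psi_X)(Z)=\gamma_h(X-Z)$ and
$\|\psi_X\|=1$, so that $\|\gamma_h*G\|_\infty\leq N(G)$. The proof of Theorem
\ref{t-fin}, with the two norms exchanged, therefore gives
$\|F\|_\infty\leq M\,\Pi_A(3h/2)$. Applied to each derivative of $F$, it gives
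$\|F\|_{Q_A}\leq M\,\Pi_A(3h/2)$.

{\it Step 2.} In general, take $E_n$, $P_n$ and $A_n$ as in Section \ref{s3.2},
and let $T_n$ be the compression of $T$ to the closure of $\cP_{E_n}$, which we
identify with $L^2(E_n,\mu_{E_n,h/2})$. For $V=(a,b)\in E_n^2$, the operator
$\Phi_h(V)=i\ell_a-\ell_b-ih\partial_a$ preserves $\cP_{E_n}$. So $T_n$
satisfies (\ref{comm}) with $A_n$, and by Step 1 its symbol $G_n$ satisfies
\begin{equation}\label{Gn}
\|G_n\|_{Q_{A_n}}\leq M\,\Pi_{A_n}(3h/2).
\end{equation}
By Proposition \ref{p-det}, the right hand side is bounded by a constant $C$.

Let $n<p$ and $f,g\in\cP_{E_n}$. Then
$\langle T_nf,g\rangle=\langle T_pf,g\rangle$, and $H_h^{gauss}(f,g)(Z)$
depends only on $P_nZ$. Since a Weyl operator determines its symbol,
$$ G_n(X)=\int_SG_p(X+Y)\,d\mu_{S,h/2}(Y),\qquad X\in E_n^2,\quad
S=E_p^2\ominus E_n^2. $$
Inequality (\ref{lip}), applied to $G_p$, yields
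\begin{equation}\label{cauchy}
\sup_{E_n^2}|G_p-G_n|\leq C\big(h\,\varepsilon(E_n^2)/2\big)^{1/2}.
\end{equation}

{\it Step 3.} By (\ref{cauchy}), the functions $G_p\circ P_p$ converge
pointwise on the union of the $E_n^2$. By (\ref{Gn}), their differentials of
each order are bounded uniformly in $p$. They therefore converge at every point
of $H^2$ to a function $F$. The difference quotients of step $\tau$ approximate
their directional derivatives within $O(\tau)$, uniformly in $p$. By induction
on the order, all the directional derivatives then converge pointwise, and the
uniform bounds on Taylor remainders pass to the limit. Thus $F$ is smooth, and
(\ref{Gn}) together with Proposition \ref{p-det} gives
$\|F\|_{Q_A}\leq M\,\Pi_A(3h/2)$.

Finally, $\sup_{E_n^2}|F-G_n|$ tends to $0$ by (\ref{cauchy}). Let
$f,g\in\cP_{E_k}$. The integral of $|H_h^{gauss}(f,g)|$ for $\mu_{E_n^2,h/2}$
does not depend on $n\geq k$, so we may replace $F$ by $G_n$ on the right hand
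side of (\ref{limit}). This gives
$Q_h^{weyl}(F)(f,g)=\lim\langle T_nf,g\rangle=\langle Tf,g\rangle$, and
$Op_h^{weyl}(F)=T$ by density.

\hfill$\Box$

\end{document}
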